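# Twisted Quantum Affine Algebras at Roots of Unity

Claude

*Autonomous unpublished manuscript*

## Introduction

The finite-dimensional irreducible representations of twisted quantum affine algebras were classified by Chari and Pressley [7]: if $q\in\mathbb C^\times$ is not a root of unity, they correspond to tuples of polynomials with constant coefficient one. Hernandez [15] conjectured that their characters are obtained by 'folding' those of irreducible representations of untwisted algebras. This was proved in type $A$ in [17], in the classical types by Fujita and Qin [13], and in general by Neguț and Wang [23]. All these results are in characteristic zero and exclude roots of unity. For untwisted algebras the hypothesis on $q$ was removed long ago: the classification at roots of unity is in [6] and [11], and Nakajima [21] gave an algorithm for the characters in the simply-laced case. In the twisted case, Bianchi and Moura [4] treated $q=1$, comparing twisted and untwisted representations under a restriction on the characteristic, and Jiang and Jing [16] have recently studied the integral forms.

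In this paper we specialize Lusztig's form at an arbitrary non-zero element $\zeta$ of an arbitrary algebraically closed field. The classification of [7] turns out to need no hypothesis at all (Theorem 3.1). This could be expected from the affine cellular structure found by Cui [8] and Nakajima [22], and we give a short direct proof. Our main result is a folding theorem for characters, valid for every field and every $\zeta$ (Theorem 3.3). It determines exactly when Hernandez's conjecture is true (Corollary 3.4). Over $\mathbb C$, at a root of unity of order $\ell$, the conjecture holds if and only if

- $\ell\not\equiv2\pmod 4$ in type $A_{2n}^{(2)}$;
- $4\nmid\ell$ in types $A_{2n-1}^{(2)}$, $D_n^{(2)}$ and $E_6^{(2)}$;
- $3\nmid\ell$ in type $D_4^{(3)}$.

For these $\ell$, Nakajima's algorithm therefore yields the character of every irreducible representation. For the other values we determine the characters only for the highest weights covered by Theorem 3.3.

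We make the twisted algebra act on a generic representation of the untwisted one, and show that the two integral forms generate the same lattice. The action is obtained by multiplying the Drinfeld currents by functions of the Cartan currents, a device used by Gautam and Toledano Laredo [14] to relate Yangians to quantum loop algebras. The comparison of folded and unfolded structure functions is also the starting point of [23]. The new difficulty lies in the divided powers, especially in type $A_{2n}^{(2)}$, where those of the currents do not generate Lusztig's form [16].

## 1 Twisted quantum affine algebras

Let $\mathfrak g$ be a simple Lie algebra of type $A$, $D$ or $E$ and rank at least two, with Cartan matrix $(a_{ij})_{i,j\in I}$ and Coxeter number $h$. Let $d(i,j)$ be the distance in its Dynkin diagram. Let $\sigma$ be a diagram automorphism of order $m$, and $\omega$ a primitive $m$th root of unity. Up to and including Theorem 3.1 we allow $m=1$, which gives the untwisted algebra.

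Choose a connected set $J\subset I$ of representatives of the $\sigma$-orbits. Put $m_i=m$ if $\sigma(i)=i$, and $m_i=1$ otherwise. Call $i$ *special* if $a_{i\sigma(i)}=-1$; this occurs only in type $A_{2n}^{(2)}$. Let $q$ be an indeterminate and $\mathcal A=\mathbb Z[q^{\pm1/2}]$. Put $q_i=q^{1/2}$ if $i$ is special, and $q_i=q^{m_i}$ otherwise. (In type $A_{2n}^{(2)}$, the $q$ of [7] is our $q^{1/2}$.)

Let $U^\sigma$ be the quantum affine algebra of $\hat{\mathfrak g}^\sigma$ over $\mathbb Q(q^{1/2})$, with its canonical central element set equal to one. Its Chevalley generators are $e_j^\pm,k_j^{\pm1}$, for $j\in\hat J=J\sqcup\{0\}$. Lusztig's form $U^\sigma_{\mathcal A}$ is generated by the $k_j^{\pm1}$ and the divided powers $(e_j^\pm)^{(n)}$. The $(e_j^+)^{(n)}$ generate a subalgebra $U_{\mathcal A}^+$.

A *weight* is an integral weight of level zero, taken modulo the null root $\delta$. The dominant weights are the sums $\lambda=\sum_{i\in J}\lambda_i\varpi_i$ with $\lambda_i\in\mathbb N$. Here, for $j\in J$, the number $\langle\varpi_i,\alpha_j^\vee\rangle$ is $2\delta_{ij}$ if $i$ is special and $\delta_{ij}$ otherwise. A *representation* over a commutative $\mathcal A$-algebra is a unital module for the modified form [19, Chapter 23]. Thus it is of type I and is graded by weights.

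For points $y=(i,z)$ and $y'=(j,w)$ of $I\times\mathbb G_m$, put $\sigma y=(\sigma(i),\omega z)$ and
$$G(y,y')=\frac{q^{a_{ij}}z-w}{z-q^{a_{ij}}w},\qquad G^\sigma(y,y')=G^\sigma_{ij}(z,w)=\prod_{t=0}^{m-1}G(y,\sigma^ty').$$
We call $i$ the *colour* of $y$. We need only the following part of Drinfeld's realization (see [9], or [16, Section 1]).

**Proposition 1.1.** *The algebra $U^\sigma$ is generated by elements $x^\pm_{i,r}$ and commuting elements $\Psi^\pm_{i,r}$ $(i\in J,\ r\in m_i\mathbb Z)$, where $x^\pm_{i,0}=e_i^\pm$, $\Psi^\pm_{i,0}=k_i^{\pm1}$, and $\Psi^\pm_{i,r}=0$ if $\pm r<0$. Put $\Psi_i^\pm(z)=\sum_r\Psi^\pm_{i,r}z^{-r}$, and define $x_i^\pm(f)$, linearly in $f$, by $x_i^\pm(z_1^{r_1}\cdots z_n^{r_n})=x^\pm_{i,r_1}\cdots x^\pm_{i,r_n}$. Then, for $f$ in one variable,*
$$\Psi_i^\epsilon(z)\,x_j^\pm(f)\,\Psi_i^\epsilon(z)^{-1}=x_j^\pm\big(G^\sigma_{ij}(z,\cdot)^{\pm1}f\big),\tag{1}$$
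*expanded at $z=\infty$ if $\epsilon=+$ and at $z=0$ if $\epsilon=-$, and*
$$[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{\Psi^+_{i,r+s}-\Psi^-_{i,r+s}}{q_i-q_i^{-1}}.\tag{2}$$
*If $i$ is not special and $f$ is symmetric in two variables, then*
$$x_i^\pm\big((z_1^{m_i}-q_i^{\pm2}z_2^{m_i})f\big)=0.\tag{3}$$
*If $m=1$ and $a_{ij}=0$, then $x^\pm_{i,r}$ commutes with $x^\pm_{j,s}$.*

Define $\mathcal P_i(u)=\sum_r\mathcal P_{i,r}u^r$, a series in $u^{m_i}$ with constant coefficient one, by
$$\Psi_i^+(u^{-1})=k_i\,\frac{\mathcal P_i(q^{-2}u)}{\mathcal P_i(u)}.$$

**Proposition 1.2.** *(i)* [3, Theorem 3.13] *The $\mathcal P_{i,r}$ lie in $U^+_{\mathcal A}$ and have degree $r\delta$. The algebra $U^+_{\mathcal A}$ is spanned by products $E_-\,p\,E_+$, where $p$ is a monomial in the $\mathcal P_{i,r}$, and $E_+$ (resp. $E_-$) is a product of divided powers of real root vectors $E_\beta$ with $\beta$ positive (resp. negative) modulo $\delta$. Each $E_\beta$ is the image of some $e_j^+$ under a braid group automorphism.*

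*(ii)* ([2], [5] for $m=1$; [16] for $m>1$) *The divided powers $(x^\pm_{i,r})^{(n)}$ lie in $U^\sigma_{\mathcal A}$. If there is no special node, they generate it together with the $k_i^{\pm1}$. In type $A_{2n}^{(2)}$ the same is true after inverting all cyclotomic polynomials in $q^{1/2}$.*

*Remark.* Our Drinfeld generators and root vectors are the images of those in the papers cited under the anti-involution which fixes $e_j^\pm$ and $k_j$ and inverts $q^{1/2}$. This preserves (1)–(3), and puts $E_+$ on the right.

The next lemma is a standard description of divided powers. Let $(n)_Q!=\prod_{a=1}^n(1+Q+\dots+Q^{a-1})$, and let Sym denote the sum over all permutations of the variables.

**Lemma 1.3.** *Let $i$ be non-special, let $Q=q_i^{\pm2}$, and write $z_a$ in place of $z_a^{m_i}$. For a Laurent polynomial $f$ in $n$ variables, put*
$$S(f)=\operatorname{Sym}\Big(f\prod_{a<b}\frac{z_b-Qz_a}{z_b-z_a}\Big).$$
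*(i) We have $S(1)=(n)_Q!$ and $x_i^\pm(f)=x_i^\pm(S(f))/(n)_Q!$.*

*(ii) If $F$ is symmetric with coefficients in $\mathcal A$, then $x_i^\pm(F)/(n)_Q!\in U^\sigma_{\mathcal A}$.*

*Proof.* The value of $S(1)$ is [20, III (1.4)], and it gives (i) for symmetric $f$. The Hecke algebra of $S_n$ acts on Laurent polynomials by Demazure–Lusztig operators. The two eigenspaces of its $a$th generator consist of the polynomials symmetric in $z_a,z_{a+1}$, and of their multiples by $z_a-Qz_{a+1}$. By semisimplicity, every $f$ is the sum of a symmetric polynomial and such multiples. These are killed by $x_i^\pm$, by (3), and by $S$, by antisymmetry. This proves (i).

If $r_1\le\dots\le r_n$ have multiplicities $n_1,n_2,\dots$, then $P=S(z_1^{r_1}\cdots z_n^{r_n})/\prod_l(n_l)_Q!$ is a Hall–Littlewood polynomial. These form a $\mathbb Z[Q]$-basis of the symmetric Laurent polynomials [20, III.2]. By (i), $x_i^\pm(P)/(n)_Q!$ is a product of divided powers, up to a power of $q$. ∎

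## 2 Weyl modules

For dominant $\lambda$, let $R_\lambda$ be the ring of Laurent polynomials over $\mathcal A$ in variables $z_{i,\nu}$ $(i\in J,\ 1\le\nu\le\lambda_i)$ which are symmetric in $z_{i,1},\dots,z_{i,\lambda_i}$ for each $i$. The integral form of Kashiwara's extremal weight module has the following properties. See [3, Section 4, especially Theorem 4.16], summarized in [22], and [18, Sections 5 and 9].

**Proposition 2.1.** *There is a representation $W(\lambda)$ over $R_\lambda$, free of finite rank, and a vector $v_\lambda$, such that:*

*(i) $W(\lambda)=U^\sigma_{\mathcal A}v_\lambda$, its $\lambda$-weight space is $R_\lambda v_\lambda$, and its weights lie in the convex hull of the Weyl orbit of $\lambda$;*

*(ii) $\mathcal P_i(u)v_\lambda=\prod_\nu(1-z_{i,\nu}u^{m_i})\,v_\lambda$;*

*(iii) over a field of characteristic zero in which $q$ and the $z_{i,\nu}$ are algebraically independent, $W(\lambda)$ becomes the tensor product of the fundamental representations with parameters $z_{i,\nu}$, and is irreducible.*

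Call $\lambda$ a *top weight* of a representation $V$ if it is a dominant weight of $V$ and no weight of $V$ is longer.

**Lemma 2.2.** *A non-zero finite-dimensional representation $V$ over a field has a top weight. If $\lambda$ is one, then:*

*(i) for $v\in V_\lambda$, the $\lambda$-weight space of the subrepresentation generated by $v$ is obtained by applying polynomials in the $\mathcal P_{i,r}$ to $v$;*

*(ii) $\mathcal P_{i,r}$ acts on $V_\lambda$ as zero if $r>m_i\lambda_i$, and invertibly if $r=m_i\lambda_i$;*

*(iii) if $V$ is irreducible and $v\in V_\lambda$ is an eigenvector of the $\mathcal P_{i,r}$, then $V$ is determined by $\lambda$ and the eigenvalues.*

*Proof.* Let $\mu$ be a weight of maximal length, let $j\in\hat J$, and suppose that $n=\langle\mu,\alpha_j^\vee\rangle\ge0$. The weights $\mu+r\alpha_j$ with $r>0$ or $r<-n$ are longer than $\mu$, so they do not occur. By the $sl_2$ relations, $(e_j^-)^{(n)}$ and $(e_j^+)^{(n)}$ are mutually inverse bijections between $V_\mu$ and $V_{s_j\mu}$, and
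$$(e_j^-)^{(r)}=(e_j^+)^{(n-r)}(e_j^-)^{(n)}\quad\text{on }V_\mu\qquad(0\le r\le n).\tag{4}$$
The case $n\le 0$ is symmetrical. In particular, there is a top weight $\lambda$.

(i) The argument is adapted from [1]. Let $N$ be the span of $U^+_{\mathcal A}v$, and put $\nu=\sum\dim(N_\mu)\,\mu$, summed over the Weyl orbit of $\lambda$. If $\langle\mu,\alpha_j^\vee\rangle=n>0$, then $(e_j^+)^{(n)}$ embeds $N_{s_j\mu}$ in $N_\mu$. Hence $\langle\nu,\alpha_j^\vee\rangle\ge0$ for all $j\in\hat J$. Since $\nu$ has level zero, these are all equalities, so all the embeddings are bijective.

By (4), it follows that $(e_j^-)^{(r)}v\in N$ for all $j$ and $r$. The commutation relations between divided powers now show that $N$ is a subrepresentation. In 1.2(i), a non-trivial factor $E_+$ kills $v$, because it would produce a longer weight, while a non-trivial factor $E_-$ lowers the weight. This proves (i).

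(ii) Fix $i\in J$ and $r\ge1$. Put $(\beta,r')=(\delta-2\alpha_i,2r)$ if $i$ is special, and $(\beta,r')=(m_i\delta-\alpha_i,r)$ otherwise. As in [7], consider
$$Y=(e_i^+)^{(r')}E_\beta^{(r)}\in U^+_{\mathcal A}.$$
The first paragraph applies over any ring, and to the copy of $U_q(sl_2)$ containing $E_\beta$. So $Y$ acts on a top weight space as zero if $r>\lambda_i$, and invertibly if $r=\lambda_i$.

By 1.2(i), $Y$ acts on all top weight spaces as one fixed polynomial $p$ in the $\mathcal P_{j,s}$, with coefficients in $\mathcal A$ and of degree $rm_i\delta$. Apply this to $W(\lambda)$ with $\lambda_i=r-1$ and the other $\lambda_j$ large. By 2.1(ii), $p$ lies in the ideal generated by the $\mathcal P_{i,s}$ with $s\ge rm_i$. Hence $p=c\,\mathcal P_{i,rm_i}$ with $c\in\mathcal A$. Taking $\lambda=r\varpi_i$ shows that $c$ is a unit, and (ii) follows.

(iii) Let $(V',v')$ have the same data. By (i), the subrepresentation of $V\oplus V'$ generated by $(v,v')$ has a one-dimensional $\lambda$-weight space. It therefore contains neither $V$ nor $V'$, and so is the graph of an isomorphism. ∎

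**Lemma 2.3.** *Let $B$ be a domain and an $R_\lambda$-algebra, with fraction field $K$, and suppose that $M=K\otimes_{R_\lambda}W(\lambda)$ is irreducible. Let $v^*\in M^*$ take the value one on $v_\lambda$ and vanish on the other weight spaces. Then the $B$-span of $v^*U^\sigma_{\mathcal A}$ is a free $B$-module which spans $M^*$.*

*Proof.* Let $\tau$ be the $\mathcal A$-linear anti-involution which exchanges $e_j^+$ with $e_j^-$ and fixes $k_j$. It makes $M^*$ an irreducible representation with top weight $\lambda$. By 2.2(ii), the eigenvalues of the $\mathcal P_{i,r}$ on $v^*$ define a homomorphism $\rho:R_\lambda\to K$. By 2.2(iii), $M^*$ is a quotient of $K\otimes_\rho W(\lambda)$, and the two have the same dimension.

If $f\in R_\lambda$, then $fv_\lambda=xv_\lambda$ for some $x\in U^\sigma_{\mathcal A}$, and so $\rho(f)=v^*(\tau(x)v_\lambda)\in B$. The module in question is therefore $B\otimes_\rho W(\lambda)$. ∎

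## 3 Finite-dimensional representations

Let $\mathbb F$ be an algebraically closed field. Make it an $\mathcal A$-algebra by sending $q^{1/2}$ to any non-zero element, and let $\zeta$ be the image of $q$. Let $\Pi^\sigma$ be the set of tuples $\mathbf P=(P_i)_{i\in J}$ of polynomials $P_i\in\mathbb F[u^{m_i}]$ with constant coefficient one.

**Theorem 3.1.** *For every $\mathbb F$ and $\zeta$, the isomorphism classes of finite-dimensional irreducible representations of $U^\sigma_{\mathcal A}$ over $\mathbb F$ are in bijection with $\Pi^\sigma$. The representation $V^\sigma(\mathbf P)$ corresponding to $\mathbf P$ has highest weight $\lambda$, where $m_i\lambda_i=\deg P_i$. Its $\lambda$-weight space is one-dimensional, and $\mathcal P_i(u)$ acts on it by $P_i(u)$.*

*Proof.* A tuple $\mathbf P$ defines a homomorphism $R_\lambda\to\mathbb F$. Let $V^\sigma(\mathbf P)$ be the quotient of $\mathbb F\otimes_{R_\lambda}W(\lambda)$ by its largest subrepresentation with zero $\lambda$-weight space. It has the stated properties, by 2.1.

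Conversely, a top weight space of an irreducible representation contains an eigenvector of the $\mathcal P_{i,r}$. By 2.2(ii), its eigenvalues form a tuple $\mathbf P\in\Pi^\sigma$ of the right degrees. By 2.2(iii), the representation is $V^\sigma(\mathbf P)$. ∎

From now on $m>1$, and $U$, $\Pi$, $V(\mathbf P)$ denote the untwisted objects. We also write $\omega$ for a fixed root in $\mathbb F$ of the $m$th cyclotomic polynomial, so $\omega=1$ in characteristic $m$.

The *character* $\chi(V)$ is the formal sum of the pairs $(\mu,\boldsymbol\varphi)$, where $\mu$ is a weight and $\boldsymbol\varphi$ is a joint eigenvalue of the series $\mathcal P_i(u)$ on $V_\mu$. Each pair is counted with the dimension of its generalized eigenspace. This is the $q$-character of [11], [12] and [15]. The *folding map* $\pi$ is defined on weights and on $I$-tuples of series by
$$\pi(\varpi_{\sigma^t(i)})=\varpi_i,\qquad\pi(\boldsymbol\varphi)_i(u)=\prod_{t=0}^{m-1}\varphi_{\sigma^t(i)}(\omega^{-t}u)\qquad(i\in J).$$

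**Definition 3.2.** The *parameters* of $\mathbf P\in\Pi$ are the points $(i,a)\in I\times\mathbb F^\times$ such that $1-au$ divides $P_i$. We say that $\mathbf P$ is *separated* if, for any two parameters $(i,a)$ and $(j,b)$, not necessarily distinct,
$$\omega^tb\ne\zeta^ra\quad\text{whenever}\quad0<t<m,\quad|r|\le h,\quad r\equiv d(i,\sigma^t(j))\pmod2.$$

Our main result is the following.

**Theorem 3.3.** *Let $\mathbb F$ and $\zeta$ be arbitrary, and let $\mathbf P\in\Pi$ be separated. There is a linear isomorphism $V(\mathbf P)\to V^\sigma(\pi\mathbf P)$ which carries vectors of weight $\mu$ to vectors of weight $\pi\mu$, and carries the action of $\prod_t\mathcal P_{\sigma^t(i)}(\omega^{-t}u)$ to that of $\mathcal P_i(u)$. In particular,*
$$\chi(V^\sigma(\pi\mathbf P))=\pi\chi(V(\mathbf P)).\tag{5}$$

It is proved in Sections 4–6. Say that $(i,a)$ and $(j,b)$ are in the same *class* if $b/a\in\zeta^{d(i,j)+2\mathbb Z}$. Tuples whose parameters lie in one class give the usual skeleton of the category of finite-dimensional representations, and Hernandez's conjecture is that (5) holds for them. Let $d_\sigma$ be $1$ in type $A_{2n}^{(2)}$ and $0$ otherwise.

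**Corollary 3.4.** *The following are equivalent:*

*(a) $\omega\notin\zeta^{d_\sigma+2\mathbb Z}$;*

*(b) equation (5) holds whenever the parameters of $\mathbf P$ lie in one class.*

*If they hold, every element of $\Pi^\sigma$ is $\pi\mathbf P$ for some separated $\mathbf P$. Thus, every irreducible character of the twisted algebra is then given by (5).*

*Proof.* We have $d(i,\sigma(i))\equiv d_\sigma\pmod 2$ for all $i$. Since $m$ is prime, (a) says that $\sigma$ permutes the classes freely. In that case, choose one class in each orbit. A tuple with all its parameters in the chosen classes is separated, and every element of $\Pi^\sigma$ is the image of such a tuple. Hence (b) and the last assertion follow from 3.3.

Suppose that (a) fails, and choose $i\in J$ with $\sigma(i)\ne i$. Let $\mathbf P$ have just the two parameters $(i,1)$ and $(\sigma(i),\omega\zeta^2)$, each occurring once. They lie in one class. If $\lambda=\varpi_i+\varpi_{\sigma(i)}$, both $\lambda-\alpha_i$ and $\lambda-\alpha_{\sigma(i)}$ are weights of $V(\mathbf P)$. So the weight $\mu=\pi\lambda-\alpha_i$ occurs at least twice on the right of (5).

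On the left, the only non-trivial polynomial is $(\pi\mathbf P)_i=(1-u)(1-\zeta^2u)$. The multiplicity of $\mu$ is the rank of the specialization of the $R_{\pi\lambda}$-valued pairing $(x,x')\mapsto xx'v_{\pi\lambda}$, where $x,x'\in U^\sigma_{\mathcal A}$ have weights $\alpha_i$ and $-\alpha_i$. It is therefore at most the corresponding multiplicity for the polynomial $(1-u)(1-q^2u)$ over $\mathbb Q(q^{1/2})$. By (2), the latter is the rank of the matrix of eigenvalues of the $\Psi^+_{i,r+s}-\Psi^-_{i,r+s}$ on the highest weight vector. By [7, Theorem 3.1], the $\Psi_i^\pm$ act there by the two expansions of $q^2(1-q^{-2}u)/(1-q^2u)$. This function has a single simple pole, so the rank is one. Hence (5) fails. ∎

*Remarks.* 1. If $\mathbb F=\mathbb C$ and $\zeta$ has order $\ell$, then (a) is the condition on $\ell$ given in the Introduction. The right-hand side of (5) is then computed by the algorithm of [21].

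2. If $\mathbb F=\mathbb C$ and $\zeta$ is not a root of unity, Theorem 3.1 is the main theorem of [7], and (b) is the theorem of Neguț and Wang. Their paper [23] also treats infinite-dimensional modules and Kac–Moody algebras, which we do not consider.

3. When (a) fails, Theorem 3.3 still applies to separated tuples. Over $\mathbb C$, non-trivial ones exist as soon as $\ell>3h$.

## 4 The generic case

Fix a separated $\mathbf P\ne\mathbf1$, with parameters $(i_s,a_s)$, $1\le s\le N$, listed with multiplicity. Let $B$ be the localization of $\mathbb Z[\omega,q^{\pm1/2},\xi_1^{\pm1},\dots,\xi_N^{\pm1}]$ at the kernel of the homomorphism to $\mathbb F$ which sends the indeterminate $\xi_s$ to $a_s$. It is a regular local ring, and its fraction field $K$ has characteristic zero.

Let $M$ be the representation of $U$ over $K$ obtained from $W(\lambda)$ by taking the parameters to be $(i_s,\xi_s)$. Let $M^\sigma$ be the representation of $U^\sigma$ obtained in the same way from the folded polynomials. Both are irreducible, by 2.1(iii). Let $v\in M$ be the generator, and $v^*$ the linear form of 2.3. By the classification at generic $q$ (see [7]), $\Psi_i^\pm(z)$ acts on $v$ by the expansions of
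$$\psi(i,z)=\prod_{s:\,i_s=i}\frac{qz-q^{-1}\xi_s}{z-\xi_s},$$
and the corresponding function for $M^\sigma$ is $\prod_t\psi(\sigma^ty)$.

Let $\Omega$ be the set of points $(j,\xi_sq^r)$ with $0\le r\le h-2$ and $r\equiv d(i_s,j)\pmod2$. Every colour occurs in $\Omega$. Definition 3.2 gives the following property.

**(S)** *Let $(i,b)\in\Omega$ and $(j,b')\in\sigma^t\Omega$, where $0<t<m$. Then $b'-q^rb$ is a unit of $B$ whenever $|r|\le2$ and $r\equiv d(i,j)\pmod2$.*

Apply this to a point of $\Omega$ and its own translates. If there is a fixed node, $1-\omega^t$ and $q^2-\omega^t$ are units, and hence so are $m$ and $[m]_q$. If there is a special node, $q+1$ is a unit. In all cases, therefore,
$$\varepsilon_i=m_i\,\frac{q-q^{-1}}{q_i-q_i^{-1}}\in B^\times.$$

Let $\mathcal O=\prod_{i\in I}B[z^{\pm1}]$ be the ring of functions of a point $y$, so that $\mathcal O^{\otimes n}$ consists of functions of $y_1,\dots,y_n$. Put $x^\pm(f)=\sum_ix_i^\pm(f_i)$ for $f\in\mathcal O$, and extend $x^\pm$ multiplicatively to $\mathcal O^{\otimes n}$. Then $M=\bigoplus_nM_n$, where $M_n$ is spanned by the $x^-(f)v$ with $f\in\mathcal O^{\otimes n}$.

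**Lemma 4.1.** *(i) Every symmetric $F\in\mathcal O^{\otimes n}$ acts on $M_n$ by $x^-(f)v\mapsto x^-(Ff)v$. Let $\mathcal T$ be the commutative $B$-algebra of operators which act on each $M_n$ in this way.*

*(ii) For $f\in\mathcal O$, possibly with extended coefficients, let $\Theta(f)$ act on $M_n$ by $f(y_1)\cdots f(y_n)$. Then*
$$\Theta(f)\,x^-(f')=x^-(ff')\,\Theta(f),\qquad x^+(f')\,\Theta(f)=\Theta(f)\,x^+(ff').\tag{6}$$
*The coefficients of the $\Theta(1+uf)$, for $f\in\mathcal O$, generate $\mathcal T$.*

*(iii) Every joint eigenvalue of $\mathcal T$ is evaluation at a multiset of points of $\Omega$.*

*(iv) Define $p\in\mathcal O$ by $p_i=\prod_{(i,b)\in\Omega}(z-b)^L$. If $L$ is large, $x^\pm$ vanishes on $p\,\mathcal O$.*

*Proof.* Take logarithms in (1). The matrices $(q^{ra_{ij}}-q^{-ra_{ij}})_{i,j}$ are invertible for $r\ne0$, and for $r=0$ we can use the weight grading. We obtain commuting operators $\theta(f)$, for $f\in\mathcal O$, with
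$$\theta(f)v=0,\qquad[\theta(f),x^\pm(f')]=\mp x^\pm(ff').$$
On $M_n$, the operator $\theta(f)$ is the action of $\sum_af(y_a)$. These sums generate all symmetric functions over $K$, which proves (i).

Write a symmetric function of $n+1$ points as $F=\sum F'\otimes F''$, with $F'\in\mathcal O$ and $F''$ symmetric. The identities
$$F\,x^-(f')=\sum x^-(F'f')F'',\qquad x^+(f')\,F=\sum F''x^+(F'f')$$
hold for the sums above and are compatible with products. So they always hold, and (6) is a special case. The coefficients of the $\Theta(1+uf)$ include the elementary symmetric functions of the variables of each colour and of their inverses. They also include the $\binom{n_i}r$, where $n_i$ is the number of points of colour $i$, and these generate the weight projectors. This proves (ii).

By (1), the $\Psi_i^\pm(z)$ act on $M$ by the expansions of the operator-valued rational function
$$\Psi(y)=\psi(y)\,\Theta\big(G(y,\cdot)^{-1}\big),\qquad y=(i,z).\tag{7}$$
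In a fundamental representation with parameter $(i,a)$, every eigenvalue of $\Psi(y)$ is obtained from the highest one by dividing by factors $G(y,(j,aq^r))$ with $0\le r\le h-2$ and $r\equiv d(i,j)\pmod 2$ [10, Sections 4–6]. The $q$-character is multiplicative [12], and the eigenvalue of $\Psi$ determines that of the $\theta(f)$. So (iii) follows from 2.1(iii).

The kernel of $x_i^\pm:K[z^{\pm1}]\to\operatorname{End}M$ is a non-zero ideal. If $b$ is one of its zeros, some non-zero $x_i^\pm(f)$ is an eigenvector of every $\operatorname{ad}\theta(f')$, with eigenvalue $\mp f'(i,b)$. Then two of the multisets in (iii) differ by the point $(i,b)$. Hence $(i,b)\in\Omega$, which proves (iv). ∎

Put $C=\mathcal O/p\,\mathcal O$, a finite free $B$-algebra. By (iv), all the operators above depend only on images in $C^{\otimes n}$. Symmetric elements of $C^{\otimes n}$ lift to symmetric elements of $\mathcal O^{\otimes n}$, because $\mathcal O\to C$ splits $B$-linearly. Since $B$ is local, an element of $C^{\otimes n}$ is invertible if its values on $\Omega^n$ are units.

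By (2) and (iv), $p\Psi$ has no poles in $I\times\mathbb G_m$, and
$$[x^+(f),x^-(f')]=\frac1{q-q^{-1}}\sum_{y\in\Omega}\operatorname{Res}_y\,ff'\,\Psi\,\frac{dz}z.\tag{8}$$

For $i\in J$ and $f\in B[z^{\pm m_i}]$, let $\tilde f\in\mathcal O$ be the $\sigma$-invariant function which equals $f$ on the colour $i$ and vanishes outside the orbit of $i$. *The functions $\tilde f$ span $C$.* By Nakayama's lemma, it is enough to check this over the residue field of $B$. There, no two distinct points of $\Omega$ are $\sigma$-conjugate, by (S), and $z^{m_i}$ is a local coordinate, since $m_i$ is a unit.

We now define the twisted currents. For $y=(i,z)$ and $y'=(j,w)$, put
$$g(y,y')=\prod_t\gamma_t\big(q^{a_{i\sigma^t(j)}}z-\omega^tw\big),$$
where the product is over the $0<t<m$ with $a_{i\sigma^t(j)}\ne0$, and $\gamma_1=1$, $\gamma_2=-\omega$. By (S), $g$ is a unit of $C\otimes C$. Since $\gamma_t=-\omega^{-t}\gamma_{m-t}$, we have
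$$\frac{g(y,y')}{g(y',y)}=\frac{G^\sigma(y,y')}{G(y,y')}.\tag{9}$$
Extend $\varepsilon$ to a function which is constant on each orbit of colours. By (S), the following are units of $C\otimes\mathcal T$:
$$A^-(y)=\Theta\big(g(\cdot,y)\big),\qquad A^+(y)=\varepsilon(y)\prod_{t=1}^{m-1}\psi(\sigma^ty)\;\Theta\big(g(y,\cdot)^{-1}\big).$$
Equations (7) and (9) give
$$A^+(y)A^-(y)=\varepsilon(y)\prod_{t=1}^{m-1}\Psi(\sigma^ty).\tag{10}$$

When the argument of $x^\pm$ has coefficients in $\mathcal T$, we place them on the right of $x^-$ and on the left of $x^+$. With this convention, define
$$X^\pm(f)=x^\pm(fA^\pm)\quad(f\in C),\qquad\Psi^\sigma(y)=\prod_{t=0}^{m-1}\Psi(\sigma^ty).$$
The $X^\pm$ also satisfy (6).

Call a $B$-subalgebra $\mathcal U$ of $\operatorname{End}M$ *stable* if conjugation by each $\Theta(1+uf)^{\pm1}$ maps it into $\mathcal U[[u]]$.

**Lemma 4.2.** *If $\mathcal U$ is stable, then $\mathcal{UT}=\mathcal{TU}$ is an algebra. If $\mathcal U'$ is also stable and $\mathcal{UT}=\mathcal U'\mathcal T$, then $\mathcal Uv=\mathcal U'v$ and $v^*\mathcal U=v^*\mathcal U'$.*

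*Proof.* The first assertion follows from 4.1(ii). The second follows from $\mathcal Tv=Bv$ and $v^*\mathcal T=Bv^*$. ∎

Let $\mathcal U_0$ and $\mathcal U_0^\sigma$ be the $B$-algebras generated by the $x^\pm(f)$ and by the $X^\pm(f)$, respectively, for $f\in C$. They are stable, by (6). Since the $A^\pm$ are units, they generate the same algebra with $\mathcal T$. Hence
$$\mathcal U_0v=\mathcal U_0^\sigma v,\qquad v^*\mathcal U_0=v^*\mathcal U_0^\sigma.\tag{11}$$

**Proposition 4.3.** *There is a linear isomorphism $M\cong M^\sigma$, matching the generators, under which the elements $x_i^\pm(f)$ and $\Psi_i^\pm(z)$ of $U^\sigma$ act on $M$ as $X^\pm(\tilde f)$ and as the expansions of $\Psi^\sigma(i,z)$.*

*Proof.* The twisted relation (1) follows from (6) and (7). To check (2), regard the currents as operator-valued linear forms on $C$, and write $X^-(y')=x^-(y')A^-(y')$ and $X^+(y)=A^+(y)x^+(y)$. By (6),
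$$x^-(y')A^+(y)=g(y,y')\,A^+(y)x^-(y'),\qquad A^-(y')x^+(y)=g(y,y')^{-1}\,x^+(y)A^-(y').$$
The two factors cancel in $X^-(y')X^+(y)$, and so
$$[X^+(y),X^-(y')]=A^+(y)\,[x^+(y),x^-(y')]\,A^-(y').$$
By (8) and (10),
$$[X^+(f),X^-(f')]=\frac1{q-q^{-1}}\sum_{y\in\Omega}\operatorname{Res}_y\,\varepsilon ff'\,\Psi^\sigma\,\frac{dz}z.$$

Take $f$ and $f'$ to be $\sigma$-invariant and supported on the orbits of $i,j\in J$. The right-hand side vanishes if $i\ne j$. If $i=j$, the differential form is $\sigma$-invariant, and its poles in $I\times\mathbb G_m$ lie in the disjoint union of the sets $\sigma^t\Omega$. The sum of its residues on $\{i\}\times\mathbb G_m$ is therefore $m_i$ times the sum over $\Omega$. By the definition of $\varepsilon_i$, this is the twisted relation (2).

Thus $M$ and $M^\sigma$ are both modules for the algebra defined by commuting $\Psi$'s and the twisted relations (1) and (2), with the same highest weight $\prod_t\psi(\sigma^ty)$. These relations determine the matrix coefficient $x\mapsto v^*(xv)$. In both modules, $v$ generates the module and $v^*$ generates its dual: for $M$ this follows from (11), and for $M^\sigma$ from irreducibility. A module with these two properties is determined by the matrix coefficient. ∎

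We identify $M$ with $M^\sigma$. Since $\Psi^\sigma(y)=\prod_t\Psi(\sigma^ty)$, a vector of weight $\mu$ has twisted weight $\pi\mu$, and the twisted series $\mathcal P_i(u)$ acts as $\prod_t\mathcal P_{\sigma^t(i)}(\omega^{-t}u)$.

Let $\mathcal U$ and $\mathcal U^\sigma$ be the $B$-spans of the images of $U_{\mathcal A}$ and $U^\sigma_{\mathcal A}$ in $\operatorname{End}M$. They contain $\mathcal U_0$ and $\mathcal U_0^\sigma$, respectively.

**Proposition 4.4.** *We have $\mathcal Uv=\mathcal U^\sigma v$ and $v^*\mathcal U=v^*\mathcal U^\sigma$.*

This implies Theorem 3.3. Indeed, $\mathcal Uv=B\otimes W(\lambda)$, and $V(\mathbf P)$ is the quotient of $\mathbb F\otimes_B\mathcal Uv$ by the common kernel of the linear forms in $v^*\mathcal U$. The same description, with $\mathcal U^\sigma$ in place of $\mathcal U$, applies to $V^\sigma(\pi\mathbf P)$. It remains to prove 4.4.

## 5 The case with no special node

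In this section $\hat{\mathfrak g}^\sigma$ is not of type $A_{2n}^{(2)}$. Fix $i\in J$, let $O$ be its orbit, and consider only points with colours in $O$. Distinct nodes of $O$ are not adjacent. Fix a sign $\pm$, put $Q=q^{\pm2}$, and define
$$\kappa(y,y')=\begin{cases}\dfrac{w-Qz}{w-z}&\text{if $y=(j,z)$ and $y'=(j,w)$ have the same colour,}\\[2mm]1&\text{otherwise.}\end{cases}$$

Order the colours in $O$. For a symmetric function $F$ of $n$ points, put
$$x^\pm\{F\}=\sum_{(n_j)}\frac{x^\pm(F_{(n_j)})}{\prod_{j\in O}(n_j)_Q!},$$
where $F_{(n_j)}$ is the component of $F$ in which the colours appear in order, with multiplicities $n_j$. Currents of distinct colours in $O$ commute. So 1.3(i), applied to each colour, gives
$$x^\pm(f)=x^\pm\Big\{\operatorname{Sym}\Big(f\prod_{a<b}\kappa(y_a,y_b)\Big)\Big\}\tag{12}$$
for every Laurent polynomial $f$.

By 1.2(ii) and 1.3(ii), $\mathcal U$ is generated by elements $k_j^{\pm1}$ of $\mathcal T$ and the operators $x^\pm\{F\}$. In the same way, $\mathcal U^\sigma$ is generated by elements $k_j^{\pm1}$ of $\mathcal T$ and the operators $X^\pm(F)/(n)_{Q^{m_i}}!$, where $X^\pm$ is extended multiplicatively. In both cases $F$ runs over the symmetric elements of $C^{\otimes n}$ supported on one orbit, since the $\tilde f$ span $C$. By (6), both algebras are stable.

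Put $\kappa^\sigma(y,y')=\prod_t\kappa(y,\sigma^ty')$. If $\bar z$ and $\bar w$ are the values at $y$ and $y'$ of the invariant function extending $z^{m_i}$, then
$$\kappa^\sigma(y,y')=\frac{\bar w-Q^{m_i}\bar z}{\bar w-\bar z}.$$
Hence, by 1.3(i),
$$\operatorname{Sym}\prod_{a<b}\kappa^\sigma(y_a,y_b)=(n)_{Q^{m_i}}!.\tag{13}$$

Now consider
$$\eta(y,y')=g(y',y)^{\mp1}\,\frac{\kappa(y,y')}{\kappa^\sigma(y,y')}.$$
By (S), it is a unit of $C\otimes C$ on the colours in $O$. It is also *symmetric*. This follows from (9) and the identities
$$\frac{\kappa(y,y')}{\kappa(y',y)}=G(y,y')^{\pm1},\qquad\frac{\kappa^\sigma(y,y')}{\kappa^\sigma(y',y)}=G^\sigma(y,y')^{\pm1}.$$

Let $F$ be symmetric, and put $D=\prod_aA^\pm(y_a)$. Using (6) to move all the factors $A^\pm$ to one side, we find that
$$X^\pm(F)=x^\pm\Big(FD\prod_{a<b}g(y_b,y_a)^{\mp1}\Big).$$
The argument is a symmetric element of $C^{\otimes n}\otimes\mathcal T$ times a polynomial. For the upper sign, this is because $g(y_b,y_a)^{-1}$ is $g(y_a,y_b)$ times a symmetric unit. Lift the symmetric factor to a symmetric Laurent polynomial, which can be taken outside Sym. Then (12) and (13) give
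$$\frac{X^\pm(F)}{(n)_{Q^{m_i}}!}=x^\pm\Big\{FD\prod_{a<b}\eta(y_a,y_b)\Big\}.$$

The factor $D\prod\eta$ is a symmetric unit. As $F$ varies, the operators $X^\pm(F)/(n)_{Q^{m_i}}!$ and $x^\pm\{F\}$ therefore span the same $\mathcal T$-module, on the left for the sign $+$ and on the right for the sign $-$. Hence $\mathcal{UT}=\mathcal U^\sigma\mathcal T$, and 4.4 follows from 4.2. ∎

## 6 The $A_{2n}^{(2)}$ case

Here the generators used in Section 5 do not suffice. However, the four modules in 4.4 are free over $B$, by 2.1 and 2.3. Since $B$ is normal, each is the intersection of its localizations at the primes of height one. So it is enough to prove 4.4 after localizing at such a prime $\mathfrak p$. Put
$$\Gamma=(\mathcal U_0v)_{\mathfrak p},\qquad\Gamma^\vee=(v^*\mathcal U_0)_{\mathfrak p}.$$
By (11), $\Gamma$ is contained in both $(\mathcal Uv)_{\mathfrak p}$ and $(\mathcal U^\sigma v)_{\mathfrak p}$, and likewise for $\Gamma^\vee$. We show that all these inclusions are equalities.

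*Case (i): $q$ is not a root of unity modulo $\mathfrak p$.* All the quantum integers are units of $B_{\mathfrak p}$. By 1.2(ii), $\mathcal U_{\mathfrak p}$ and $\mathcal U^\sigma_{\mathfrak p}$ are generated by $\mathcal U_0$ and $\mathcal U_0^\sigma$, respectively, together with the $k_i^{\pm1}$. The equalities follow from (11).

*Case (ii): $q$ is a root of unity modulo $\mathfrak p$.* As $\mathfrak p$ has height one, it is extended from a prime of $\mathbb Z[q^{\pm1/2}]$. Hence $\xi_sq^r-\xi_{s'}q^{r'}$ is a unit of $B_{\mathfrak p}$ whenever $s\ne s'$.

It suffices to find a basis of $M$ in $\Gamma$ whose dual basis lies in $\Gamma^\vee$. For the pairing between $\mathcal Uv$ and $v^*\mathcal U$ takes values in $B$, as does that between $\mathcal U^\sigma v$ and $v^*\mathcal U^\sigma$, and so none of these lattices can be larger than $\Gamma$ or $\Gamma^\vee$.

Since $\mathfrak g$ is of type $A$, its fundamental representations are minuscule. By 2.1(iii) and the multiplicativity of $q$-characters, the eigenvalues of $\mathcal T$ on $M$ are indexed by the tuples $\boldsymbol\mu=(\mu_s)$, where $\mu_s$ is a weight of the $s$th fundamental representation. The multiset attached to $\boldsymbol\mu$ is a union of $N$ parts. The $s$th part consists of points $(j,\xi_sq^r)$, and the number of these of colour $j$ is the coefficient of $\alpha_j$ in $\varpi_{i_s}-\mu_s$.

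These multisets remain distinct modulo $\mathfrak p$. Consequently, $M$ is a direct sum of lines $M_{\boldsymbol\mu}$, and by interpolation the projectors $E_{\boldsymbol\mu}$ onto them lie in $\mathcal T_{\mathfrak p}$. By 4.2, they preserve $\Gamma$ and $\Gamma^\vee$.

On $M_{\boldsymbol\mu}$, the function $\Psi(i,z)$ is a product of $N$ factors. By the $sl_2$ theory, the $s$th factor is
$$\frac{qz-q^{-1}b}{z-b},\qquad1,\qquad\text{or}\qquad\frac{q^{-1}z-qb}{z-b},$$
with $b\in\xi_sq^{\mathbb Z}$, according as $\langle\mu_s,\alpha_i^\vee\rangle$ is $1$, $0$ or $-1$.

Suppose that $\langle\mu_s,\alpha_i^\vee\rangle=1$, and let $\boldsymbol\mu'$ be obtained by replacing $\mu_s$ by $\mu_s-\alpha_i$. Its multiset is that of $\boldsymbol\mu$ together with $(i,b)$. Let $f\in K\otimes C$ be the idempotent supported at $(i,b)$. Then $x^-(f)$ adds this point to a multiset, and $x^+(f)$ removes it. So $x^-(f)$ acts on $M_{\boldsymbol\mu}$ as $E_{\boldsymbol\mu'}x^-_{i,0}$, and $x^+(f)$ acts on $M_{\boldsymbol\mu'}$ as $E_{\boldsymbol\mu}x^+_{i,0}$. Moreover $x^+(f)M_{\boldsymbol\mu}=0$, because $\mu_s+\alpha_i$ is not a weight of the $s$th factor.

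By (8), the operator $E_{\boldsymbol\mu}\,x^+_{i,0}\,E_{\boldsymbol\mu'}\,x^-_{i,0}$ therefore acts on $M_{\boldsymbol\mu}$ by the scalar
$$\frac1{q-q^{-1}}\operatorname{Res}_{z=b}\Psi(i,z)\,\frac{dz}z.$$
This is the product of the values at $b$ of the factors with $s'\ne s$, and so it is a unit of $B_{\mathfrak p}$.

Every $\boldsymbol\mu$ is reached from the highest tuple by such steps. Applying the operators $E_{\boldsymbol\mu'}x^-_{i,0}$ along a path to $v$ gives a vector in $\Gamma\cap M_{\boldsymbol\mu}$. Composing $v^*$ with the operators $x^+_{i,0}E_{\boldsymbol\mu'}$ along the same path gives an element of $\Gamma^\vee$ which takes a unit value on this vector and vanishes on the other lines. After rescaling, these are the required dual bases. This completes the proof of 4.4, and hence of Theorem 3.3. ∎
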